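\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\kS}{\mathfrak S}
\newcommand{\kX}{\mathfrak X}
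\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Mbar}{\overline{\mathcal M}}

\title{The sharp range for rigidity of good reduction of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\to S$ be a smooth proper family of curves of genus $g\geq2$ over a $p$-adic rigid analytic variety with good reduction. Duan proved that good reduction spreads from one fiber to all of them when every fiber has semistable reduction. We determine exactly when this hypothesis can be dropped. Potentially good reduction always spreads from one fiber if and only if $p\geq 2g+1$, and good reduction always spreads from one rational fiber if and only if $p>2g+1$. For arbitrary $p$, semistability on a single residue polydisc suffices. We also treat bases with semistable reduction. Finally, for every $p$ we construct a family over a projective curve with good reduction for which rigidity fails. This answers a question of Diao and Yao in the negative for families of curves.
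\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results on rigidity of good reduction}

Fix a prime $p$ and a complete discretely valued field $K$ of characteristic zero, with ring of integers $\cO_K$ and perfect residue field $k$ of characteristic $p$. By a \emph{family of curves} we mean a smooth proper morphism $q\colon X\to S$ whose fibers are geometrically connected curves of a fixed genus $g\geq2$.

Suppose that $S$ is a rigid analytic variety with good reduction. Duan \cite[Theorem 1.1]{Duan} showed that if one classical fiber of $q$ has good reduction, then all do, provided that \emph{every} classical fiber has semistable reduction over its own field of definition. Our purpose is to remove this proviso whenever that is possible.

For a classical point $s$ with residue field $\kappa(s)$, let $e(s)$ be the ramification index of $\kappa(s)/K$. Let $\Gamma_s$ be the dual graph of the geometric stable reduction of $X_s$, with each vertex labeled by its genus and each edge by its length. Thus $X_s$ has potentially good reduction exactly when $\Gamma_s$ has no edges.

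\begin{thm}\label{thm:main}
Let $\kS$ be a smooth $p$-adic formal scheme over $\cO_K$ whose special fiber is geometrically connected, and let $q\colon X\to S=\kS_\eta$ be a family of curves of genus $g$.
\begin{enumerate}
\item If $p\geq 2g+1$, then $\Gamma_s$ is independent of the classical point $s$. In particular, if one classical fiber has potentially good reduction, then all do.
\item Let $p>2g+1$, and suppose that $X_{s_0}$ has good reduction over $\kappa(s_0)$. Then $X_s$ has good reduction over $\kappa(s)$ whenever $e(s_0)$ divides $e(s)$. If $e(s_0)=1$, then $q$ extends to a smooth proper family over $\kS$.
\item Let $p$ be arbitrary. Suppose that, for one closed point $z\in\kS_k$, the curve $X_s$ has semistable reduction over $\kappa(s)$ for every classical point $s$ specializing to $z$. Then $q$ extends to a stable curve over $\kS$, and $\Gamma_s$ is independent of $s$. The extension is smooth as soon as one classical fiber has potentially good reduction.
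\end{enumerate}
\end{thm}

Part (3) contains Duan's theorem in genus at least two; the genus one case of that theorem is deduced in \cite{Duan} directly from \cite{DY}. Some condition on $e(s)$ is needed in (2), as one sees from a constant family whose fiber acquires good reduction only over a ramified extension.

The ranges in (1) and (2) are optimal for every genus.

\begin{thm}\label{thm:sharp}
Let $g\geq2$ and $p\leq 2g+1$. There are a finite extension $K/\bQ_p$, a family of curves of genus $g$ over the closed unit disc over $K$, and $K$-points $s_0,s_1$ such that $X_{s_0}$ has good reduction over $K$ and $X_{s_1}$ does not. If $p<2g+1$, they can be chosen so that $X_{s_1}$ does not have potentially good reduction.
\end{thm}

We obtain the same ranges over a semistable base, which strengthens \cite[Theorem 1.2]{Duan}. For an irreducible component $T$ of $\kS_k$, write $T^\circ$ for its intersection with the smooth locus of $\kS_k$.

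\begin{thm}\label{thm:semistable}
Let $\kS$ be a semistable $p$-adic formal scheme over $\cO_K$, and let $q\colon X\to S=\kS_\eta$ be a family of curves of genus $g$. For each irreducible component $T$ of $\kS_k$, choose a classical point $s_T$ specializing to $T^\circ$.
\begin{enumerate}
\item If $p\geq2g+1$ and every $X_{s_T}$ has potentially good reduction, then so does every classical fiber.
\item Suppose that every $X_{s_T}$ has good reduction over $\kappa(s_T)$. Suppose also, for each $T$, either that $p>2g+1$ and $e(s_T)=1$, or that the hypothesis of Theorem~\ref{thm:main}(3) holds at one closed point of $T^\circ$. Then $q$ extends to a smooth proper family over $\kS$.
\end{enumerate}
\end{thm}

Diao and Yao \cite[Question 1.16]{DY} ask whether potentially good reduction is rigid, with no restriction on $p$, in smooth proper families over a \emph{projective} base with good reduction. For curves, properness improves the positive result, but the restriction on $p$ cannot be discarded.

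\begin{thm}\label{thm:proper}\leavevmode
\begin{enumerate}
\item In Theorem~\ref{thm:main}, let $\kS$ be proper and $q$ non-isotrivial. If $p\geq2g+1$, or if the hypothesis of Theorem~\ref{thm:main}(3) holds, then every classical fiber has potentially good reduction.
\item For every prime $p$ and infinitely many $g$, there are a finite extension $K/\bQ_p$, a smooth projective curve $\cC$ over $\cO_K$ with geometrically connected fibers, a family of curves $X\to\cC_K$ of genus $g$, and points $s_0,s_1\in\cC(K)$ such that $X_{s_0}$ has good reduction and $X_{s_1}$ does not have potentially good reduction.
\end{enumerate}
\end{thm}

No fiber is assumed to be good in (1). In (2) one can take $g=1+\ell^{2h}(h\ell-1)$ for any prime $\ell\neq p$, where $h=2$ for $p=2$, $h=3$ for $p=3$, and $h=(p-1)/2$ for $p\geq5$. For example, $(p,g)=(5,49)$ occurs. We do not determine the exact set of pairs $(p,g)$ for which rigidity fails over a projective base.

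\begin{rmk}
The examples in Theorem~\ref{thm:proper}(2) are incompatible with the rigidity of \emph{potential} crystallinity over projective bases stated in \cite[Theorem 1.5]{DY}; see Remark~\ref{rmk:conflict}. They do not affect the theorems of \cite{DY} on semistable local systems, which are the ones used in \cite{Duan}. Our proofs use no result from either paper.
\end{rmk}

\subsection{Purity and the pointwise criterion for ramification}

Duan's proof goes through $p$-adic Hodge theory. It attaches to $q$ a local system built from unipotent fundamental groups, and applies the rigidity theorems of \cite{DY}. We work with the moduli stack of stable curves instead. The two main external inputs are the following.

\begin{thm}[de Jong--Oort \cite{dJO}; see also \cite{Moc}]\label{thm:dJO}
Let $D$ be a normal crossings divisor on a regular noetherian scheme $U$. A family of curves over $U\smallsetminus D$ extends to a stable curve over $U$ if it does so over the generic points of $D$.
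\end{thm}

\begin{thm}[Kerz--Schmidt {\cite[Lemma 2.4]{KS}}]\label{thm:KS}
Let $U$ be the spectrum of an excellent normal local ring, $U'\subset U$ a nonempty open subscheme, and $V\to U'$ an \'etale Galois cover of prime degree. Suppose that $V$ is ramified along the generic point of a codimension one component of $U\smallsetminus U'$. Then there is a one-dimensional integral closed subscheme $C\subset U$ meeting $U'$ such that the pullback of $V$ is ramified at some point of the normalization of $C$.
\end{thm}

The tame part of our argument, in \S\ref{sec:tame}, follows a known $\ell$-adic pattern. Cadoret and Tamagawa \cite{CT} prove pointwise criteria for ramification. They deduce that a family of curves over the generic fiber of a smooth $\cO_K$-scheme extends if sufficiently many fibers have good reduction; see also \cite{Gat}. Duan \cite[Remark 1.5]{Duan} notes that their method gives rigidity when $p>2g+1$, $e(s_0)=1$ and the base is proper and algebraic. An analogous argument for $\ell$-adic local systems, due to Oswal--Shankar--Zhu, is recalled in the introduction of \cite{DY}. Parts (2) and (3) of Theorem~\ref{thm:main} carry this method over to formal bases. The main new points are the borderline case $p=2g+1$, in which the monodromy can be wild, and Theorems~\ref{thm:sharp} and~\ref{thm:proper}.

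\subsection{Proof of the rigidity theorems}

If the fiber over the Gauss point of $S$ is tamely ramified, then Theorem~\ref{thm:dJO} provides a stable model over $\kS$ after a finite extension of $K$. This forces $\Gamma_s$ to be constant.

When $p=2g+1$ that fiber may be wild, but a curve without potentially good reduction is still tame. We join a classical point $s$ to the Gauss point through the Gauss points of growing polydiscs, and follow the total edge length $\delta$ along this path. By the tame case, $\delta$ takes only the values $0$ and $\delta(s)$. Being continuous, it is constant. Over a semistable base, a similar argument shows that $\delta$ is affine on the skeleton of an annulus wherever it is positive.

\subsection{Construction of the counterexamples}

For $p<2g+1$ there are non-isotrivial families of hyperelliptic curves of genus $g$ over the affine line in characteristic $p$. A lift of such a family remains smooth on a disc of radius slightly larger than one, and on this disc it detects the degeneration at infinity.

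For a projective base we start from a curve $Y$ with good reduction and an action of $\mu_p$ whose fixed points all have the same specialization. We write down a $\mu_p$-stable curve in $Y\times Y$ that misses the diagonal and passes through a pair of fixed points. Its quotient by $\mu_p$ has good reduction, with residually distinct branch points. This yields a complete family of two-pointed curves, over a base with good reduction, in which the marked points collide in the reduction of some fibers and not of others. The Kodaira--Parshin construction then removes the markings.

\subsection*{Notation and conventions}
\begin{itemize}
\item We write $\varpi$ for a uniformizer of $K$ and $v$ for the valuation with $v(p)=1$. The letter $\ell$ denotes a prime different from $p$. A node with equation $uu'=t$ gives an edge of length $v(t)$.
\item A formal scheme is \emph{semistable} if \'etale locally it is \'etale over $\Spf\cO_K\langle T_0,\dots,T_d\rangle/(T_0\cdots T_r-\varpi)$. A curve has \emph{semistable reduction} if it has a stable model over the given valuation ring.
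\item Points of $S$ are Berkovich points, and $\cH(x)$ is the completed residue field of $x$. Each component $T$ of $\kS_k$ has a \emph{Gauss point} $\xi_T$, and $\cH(\xi_T)$ is discretely valued with uniformizer $\varpi$. If there is only one component we write $\xi$. The specialization map is $\spe$.
\item A connected smooth formal scheme has geometrically connected special fiber when viewed over a suitable finite unramified extension of $\cO_K$. So Theorem~\ref{thm:main} applies to the open formal subscheme supported on $T^\circ$.
\item A family of curves over an affinoid algebra $A$ is canonically polarized. By relative GAGA \cite[\S3.2]{Con} it comes from a unique family over $\Spec A$, and we identify the two.
\end{itemize}

\section{Inertia and the stable reduction}

In this section we relate wild ramification to the shape of the stable reduction, and we introduce the function $\delta$.

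\subsection{Tame curves}

Let $F$ be a complete discretely valued field of mixed characteristic $(0,p)$, with arbitrary residue field and inertia group $I_F$. Let $Z$ be a smooth projective geometrically connected curve of genus $g\geq2$ over $F$. The group $I_F$ acts on $V(Z)=H^1(Z_{\overline F},\bQ_\ell)$ and on the geometric stable reduction $\overline Z$. The next lemma is standard. We recall the proof because our residue fields are imperfect.

\begin{lem}\label{lem:inertia}
An element of $I_F$ acts unipotently on $V(Z)$ if and only if it acts trivially on $\overline Z$. The curve $Z$ has semistable reduction over $F$ if and only if all of $I_F$ acts trivially on $\overline Z$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the dual graph of $\overline Z$. There is an equivariant filtration $H^1(\Gamma,\bQ_\ell)\subset H^1(\overline Z,\bQ_\ell)\subset V(Z)$ whose last quotient is $H^1(\Gamma,\bQ_\ell)^\vee(-1)$ \cite[Exp.~IX]{SGA7}. The finite group $\Aut(\overline Z)$ acts faithfully on $\Pic^0(\overline Z)$ \cite[Theorem 1.13]{DM}, hence on $H^1(\overline Z,\bQ_\ell)$. This gives the first assertion.

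A stable model over $\cO_F$ clearly makes the action on $\overline Z$ trivial. For the converse, \'etale descent lets us assume that the residue field is separably closed. Choose a finite Galois extension $F'/F$ over which $Z$ has a stable model, and an affine \'etale chart $U\to\Mbar_g$ around $\overline Z$. The scheme $U\times_{\Mbar_g}\Spec\cO_{F'}$ is \'etale over $\cO_{F'}$. It carries a semilinear action of $\Gal(F'/F)$, which is trivial on the closed fiber. A section exists and is determined by its closed point, so it is equivariant. It descends to a morphism $\Spec\cO_F\to U$, which gives a stable model of $Z$.
\end{proof}

\begin{defn}
We call $Z$ \emph{tame} if wild inertia acts trivially on $\overline Z$. In this case $\epsilon(Z)$ denotes the order of the image of $I_F$ in $\Aut(\overline Z)$.
\end{defn}

Wild inertia is a pro-$p$ group. By Lemma~\ref{lem:inertia}, $Z$ is therefore tame if and only if wild inertia acts trivially on $V(Z)$, or equivalently on the $\ell$-torsion of the Jacobian. An extension $F'/F$ of complete discretely valued fields induces multiplication by $e(F'/F)$ on tame inertia groups. Hence, for tame $Z$,
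\begin{equation}\label{eq:index}
Z_{F'}\text{ has semistable reduction}\iff \epsilon(Z)\mid e(F'/F).
\end{equation}

\begin{lem}\label{lem:tame}
If $p\geq2g+1$ and $Z$ is not tame, then $p=2g+1$ and $\overline Z$ is smooth.
\end{lem}

\begin{proof}
There is an automorphism $\sigma$ of $\overline Z$ of order $p$. Let $C_j$ be the components of the normalization of $\overline Z$. Let $g_j$ be the genus of $C_j$, and $n_j$ the number of its points lying over nodes. The integers $2g_j-2+n_j$ are positive and have sum $2g-2$. So there are fewer than $p$ components, and $n_j\leq2g<p$. Thus $\sigma$ preserves each $C_j$ and fixes its $n_j$ special points.

Choose $C_j$ on which $\sigma$ is nontrivial. Then $g_j>0$, as otherwise $n_j\geq3$. If $g_j=1$, then $\sigma$ has a fixed point. So in all cases $\sigma$ acts nontrivially on $H^1(C_j,\bQ_\ell)$. Its characteristic polynomial has integer coefficients, whence $2g\leq p-1\leq2g_j$. This forces $g_j=g$, $n_j=0$ and $p=2g+1$.
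\end{proof}

\subsection{The total edge length}

Let $X\to S$ be a family of curves. For $x\in S$, let $\delta(x)$ be the sum of the edge lengths in the geometric stable reduction of the curve $X_x$ over $\cH(x)$. It vanishes if and only if $X_x$ has potentially good reduction. Its formation commutes with pullback and with extension of $K$.

\begin{lem}\label{lem:continuous}
The function $\delta\colon S\to\mathbb R_{\geq0}$ is continuous.
\end{lem}

\begin{proof}
A local equation for the boundary divisor $\partial\subset\Mbar_g$ is the product of the smoothing parameters of the nodes. So $\delta(x)$ is the valuation of the pullback of this equation along the stable model.

Let $\overline M_g$ be the projective coarse moduli space over $\cO_K$, and let $N$ be a common multiple of the orders of the automorphism groups of stable curves of genus $g$. \'Etale locally on $\overline M_g$, the stack is $[U/G]$ for such a group $G$, and $\partial$ has an equation $t$ on $U$. The invariant functions $\prod_{\gamma\in G}(\gamma^*t)^{N/|G|}$ define an effective Cartier divisor on $\overline M_g$ that pulls back to $N\partial$. Cover $\overline M_g$ by finitely many affine opens on which this divisor has an equation $\phi$. The generic fibers of their completions form a finite closed cover of the Berkovich analytification. On the preimage of each of them, $\delta=v(\phi)/N$ is continuous.
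\end{proof}

\section{Tame families}\label{sec:tame}

Throughout this section, $q\colon X\to S=\kS_\eta$ is a family of curves.

\subsection{Stable models}

\begin{prop}\label{prop:extend}
Let $\kS$ be semistable, and suppose that $X_{\xi_T}$ has semistable reduction over $\cH(\xi_T)$ for every $T$. Then $q$ extends uniquely to a stable curve $\kX\to\kS$. The pullback of $\partial$ is a Cartier divisor $\sum m_TT$ with $m_Tv(\varpi)=\delta(\xi_T)$, and $\delta$ is the valuation of its local equation. In particular, $\kX\to\kS$ is smooth if all $\delta(\xi_T)$ vanish.
\end{prop}

\begin{proof}
Let $\Spf R\subset\kS$ be an affine open. The ring $R$ is regular, and $\varpi$ defines a normal crossings divisor. Semistable reduction over a discrete valuation ring can be tested after completion. So Theorem~\ref{thm:dJO} extends the family from $\Spec R[1/p]$ to $\Spec R$. Isomorphism schemes of stable curves are finite and unramified \cite[Theorem 1.11]{DM}, and $R$ is normal. Hence these extensions are unique, and their completions glue. The remaining assertions hold because the family is smooth over $R[1/p]$.
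\end{proof}

\begin{prop}\label{prop:tame}
Let $\kS$ be smooth with geometrically connected special fiber, and suppose that $X_\xi$ is tame. Put $\epsilon=\epsilon(X_\xi)$, and let $L/K$ be a finite extension.
\begin{enumerate}
\item If $\epsilon\mid e(L/K)$, then $X_L$ extends to a stable curve over $\kS_{\cO_L}$.
\item If $X_s$ has semistable reduction over $L$ for one $s\in S(L)$, then $\epsilon\mid e(L/K)$.
\item The function $\delta$ is constant on $S$, and $\Gamma_s$ is independent of $s$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\xi_L$ be the Gauss point of $S_L$. The extension $\cH(\xi_L)/\cH(\xi)$ has ramification index $e(L/K)$. So (1) follows from \eqref{eq:index} and Proposition~\ref{prop:extend}.

For (2), choose an affine open $\Spf R\subset\kS_{\cO_L}$ containing $\spe(s)$, and let $A$ be the strict henselization of $R$ at that point. A uniformizer $\pi$ of $L$ is a regular parameter of $A$. The local system $R^1q_*\bZ_\ell$ on $\Spec A[1/\pi]$ is tamely ramified along $\pi=0$. By Abhyankar's lemma \cite[Exp.~XIII, 5.2]{SGA1}, its monodromy factors through the Galois group of the tower obtained by adjoining $\pi^{1/n}$ for $p\nmid n$. The inertia groups of $L$ (through $s$) and of $\cH(\xi_L)$ both surject onto this Galois group. The first acts unipotently, hence so does the second. Now apply Lemma~\ref{lem:inertia} and \eqref{eq:index}.

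For (3), we may enlarge $K$ and assume by (1) that there is a stable model $\kX\to\kS$. Then $\delta$ is constant by Proposition~\ref{prop:extend}. \'Etale locally at a node, $\kX$ has an equation $uu'=t$, where $t$ divides a power of $\varpi$. As $\kS$ is smooth, we may take
\begin{equation}\label{eq:node}
uu'=\varpi^n.
\end{equation}
So the nodes of $\kX_k\to\kS_k$ form a finite \'etale cover of $\kS_k$, on which $n$ is locally constant. Normalizing $\kX_k$ along them gives a smooth proper curve over $\kS_k$. The labeled dual graph is therefore locally constant on $\kS_k$, which is connected.
\end{proof}

\subsection{Tameness from one residue polydisc}

\begin{prop}\label{prop:pointwise}
Let $\kS$ be smooth and connected, and let $z\in\kS_k$ be a closed point. If $X_s$ is tame over $\kappa(s)$ for every classical point $s\in\spe^{-1}(z)$, then $X_\xi$ is tame.
\end{prop}

\begin{proof}
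We may assume that $\kS=\Spf R$. The ring $R$ is an excellent regular domain \cite{Val}. Let $J$ be the relative Jacobian over $R[1/p]$, and let $B$ be the normalization of $R$ in the splitting field of $J[\ell]$. Suppose that $X_\xi$ is not tame. Then the inertia group of a prime $\mathfrak P\subset B$ above $\varpi R$ contains a subgroup $H$ of order $p$. By going up, there is a maximal ideal $\mathfrak n$ of $B^H$ that contains $\mathfrak P\cap B^H$ and lies above $z$.

Apply Theorem~\ref{thm:KS} to $(B^H)_{\mathfrak n}$ and the $H$-cover defined by $B[1/p]$. We obtain a prime $\mathfrak q\subset\mathfrak n$ with $p\notin\mathfrak q$ and $\dim(B^H/\mathfrak q)_{\mathfrak n}=1$, over which the cover is ramified. The domain $B^H/\mathfrak q$ is $\varpi$-adically complete, so its reduction modulo $\varpi$ has connected spectrum. This spectrum has $\mathfrak n$ as an isolated closed point, and so is a single point. Hence $B^H/\mathfrak q$ is finite over $\cO_K$, and $\mathfrak q\cap R$ defines a classical point $s\in\spe^{-1}(z)$. The Galois extension $\kappa(s)(J_s[\ell])/\kappa(s)$ has a ramified step of degree $p$. So $X_s$ is not tame.
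\end{proof}

\section{Proof of the rigidity theorems}

\subsection{Bases with good reduction}

\begin{prop}\label{prop:border}
Let $\kS$ be smooth and connected, and let $p\geq2g+1$. Then $\delta(s)=\delta(\xi)$ for every classical point $s$.
\end{prop}

\begin{proof}
Enlarging $K$ and passing to a connected component, we may assume that $s$ is $K$-rational. If $\delta(\xi)>0$, then $X_\xi$ is tame by Lemma~\ref{lem:tame}, and $\delta(\xi)=\delta(s)$ by Proposition~\ref{prop:tame}. So in any case
\begin{equation}\label{eq:two}
\delta(\xi)\in\{0,\delta(s)\}.
\end{equation}

Identify the completed local ring at $\spe(s)$ with $\cO_K[[t_1,\dots,t_d]]$, so that $s$ is the origin. For $r\in[0,1]$, define $x_r\in S$ by the seminorm $\sum c_It^I\mapsto\max|c_I|r^{|I|}$. This is a continuous path from $x_0=s$ to $x_1=\xi$. If $r<1$ lies in $|\overline K^\times|$, then over a finite extension of $K$ the closed polydisc of radius $r$ has a smooth model. Its Gauss point lies over $x_r$, and it contains $s$. Applying \eqref{eq:two} to this polydisc gives $\delta(x_r)\in\{0,\delta(s)\}$. Such $r$ are dense in $[0,1]$. By Lemma~\ref{lem:continuous}, the function $r\mapsto\delta(x_r)$ takes at most two values and is therefore constant.
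\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) If $\delta(\xi)>0$, then $X_\xi$ is tame and Proposition~\ref{prop:tame}(3) applies. If $\delta(\xi)=0$, then Proposition~\ref{prop:border} shows that every $\Gamma_s$ is a single vertex of genus $g$.

(2) The curve $X_\xi$ is tame by Lemma~\ref{lem:tame}. Proposition~\ref{prop:tame} shows that $\delta=0$ and that $\epsilon(X_\xi)$ divides $e(s_0)$. So whenever $e(s_0)\mid e(L/K)$, the family $X_L$ has a stable model over $\kS_{\cO_L}$, and this model is smooth. Take $L=\kappa(s)$, or $L=K$ if $e(s_0)=1$.

(3) The curve $X_\xi$ is tame by Proposition~\ref{prop:pointwise}. By smoothness, $\spe^{-1}(z)$ contains a classical point $s$ with $e(s)=1$. Hence $\epsilon(X_\xi)=1$ by Proposition~\ref{prop:tame}(2). The assertions follow from the other two parts of that proposition.
\end{proof}

\subsection{Bases with semistable reduction}

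\begin{lem}\label{lem:annulus}
Let $p\geq2g+1$, and consider a family of curves of genus $g$ over the annulus $a\leq v(T)\leq b$, where $a<b$ are rational. If $\delta$ is positive at the Gauss points of both boundary circles, then $\delta$ is an affine function of $v(T)$.
\end{lem}

\begin{proof}
After enlarging $K$, the annulus has a model $uu'=\varpi^n$, with $u$ a scalar multiple of $T$. The assertion may be checked after extending the ground field and extracting roots of $u$ and $u'$. Extracting $n$-th roots, we may assume that $n=1$. The fibers over the two Gauss points are tame by Lemma~\ref{lem:tame}. Let $\epsilon$ be a common multiple of their invariants $\epsilon(X_{\xi_T})$. Adjoining $\epsilon$-th roots of $u$, $u'$ and $\varpi$ gives a model of the same form, and by \eqref{eq:index} both Gauss fibers now have semistable reduction. Proposition~\ref{prop:extend} gives $\delta=m\,v(u)+m'v(u')$ for some integers $m,m'$.
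\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semistable}]
In (2), Theorem~\ref{thm:main} shows that each $X_{\xi_T}$ has good reduction over $\cH(\xi_T)$, and Proposition~\ref{prop:extend} concludes.

For (1), we prove that $\delta(s)=0$ by induction on the number $n$ of branches of $\kS_k$ at $\spe(s)$. The case $n=1$ is Theorem~\ref{thm:main}(1). Let $n\geq2$. Choose an affine \'etale neighborhood of $\spe(s)$ with a standard chart in which $T_0$ and $T_1$ vanish at $\spe(s)$. Lift $s$ to an $L$-point of this neighborhood, with $L/K$ finite, and put $c=T_0(s)T_1(s)$. Pull the neighborhood back to
\[
\Spf\cO_L\langle T_0,T_1\rangle/(T_0T_1-c)
\]
by setting $T_i=T_i(s)$ for $i\geq2$. We get a formal curve $\mathfrak C$ mapping to $\kS$, whose completed local ring at $\spe(s)$ is $\cO_L[[T_0,T_1]]/(T_0T_1-c)$. The tube of this point is the open annulus $0<v(T_0)<v(c)$, and it contains $s$.

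The valuations $\sum c_jT_0^j\mapsto\min(v(c_j)+ja)$ define a continuous path $x_a$, $a\in[0,v(c)]$, in $\mathfrak C_\eta$. Its endpoints are the Gauss points of the two components through $\spe(s)$. On the smooth part of either component, one of $T_0,T_1$ is a unit. So the classical points there lie over points of $\kS_k$ with $n-1$ branches. By induction and Proposition~\ref{prop:border}, the continuous function $\varphi(a)=\delta(x_a)$ vanishes at both endpoints.

By Lemma~\ref{lem:annulus}, $\varphi$ is affine on each connected component of $\{\varphi>0\}$. It tends to zero at both ends of such a component, so there is none. Finally, $s$ lies on the circle $v(T_0)=a$ for some rational $a$. This circle has good reduction and Gauss point $x_a$, so Proposition~\ref{prop:border} gives $\delta(s)=\varphi(a)=0$.
\end{proof}

\subsection{Proper bases}

We use the following consequence of Keel's theorem \cite[Theorem 0.4]{Keel}, which holds in every characteristic. Consider a family of smooth stable $n$-pointed curves of genus $h$, with $n\geq1$, over a smooth projective connected curve. Then the cotangent line at any marked point has nonnegative degree, and the degree is zero only if the pointed family has constant moduli. (For $(h,n)=(0,3)$ and $(1,1)$ this is clear, as the coarse moduli space is affine.)

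\begin{proof}[Proof of Theorem~\ref{thm:proper}(1)]
Suppose that $\delta(s)>0$ for some classical point $s$. Then $X_\xi$ is tame, either by Proposition~\ref{prop:border} and Lemma~\ref{lem:tame}, or by Proposition~\ref{prop:pointwise}. After enlarging $K$, we have a stable model $\kX\to\kS$. All its fibers over $\kS_k$ are singular, with nodes of the form \eqref{eq:node}.

The conormal bundle of the normalized boundary of $\Mbar_g$ is the tensor product of the cotangent lines to the two branches at the node. In our situation it pulls back to $(\varpi^n)/(\varpi^{2n})$, with $n$ locally constant, and so it is trivial.

Let $B\to\kS_{\overline k}$ be a morphism from a smooth projective connected curve. After a finite \'etale cover of $B$, the pullback of $\kX$ is glued from families of smooth stable pointed curves, each having at least one marked point. At every node, the degrees of the two cotangent lines have sum zero. By Keel's theorem they both vanish, and every piece has constant moduli. So $B\to\overline M_g$ is constant.

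As $\kS_k$ is proper and geometrically connected, it follows that it maps to a single point of $\overline M_g$. Thus $\kS$ maps into an affine open of $\overline M_g$. Since $H^0(\kS,\cO)=\cO_K$, the family $q$ is isotrivial, contrary to our assumption.
\end{proof}

\section{Failure of rigidity}

In this section $K$ is a finite extension of $\bQ_p$. If a curve of genus $g$ has good reduction, then geometrically the complement of its Gauss point is a disjoint union of open discs. We shall use the following consequence.
\begin{itemize}
\item[$(*)$] If a curve of genus $g$ has potentially good reduction, then over $\widehat{\overline K}$ the residue curve of each of its points of type~2 has genus $0$ or $g$.
\end{itemize}
We also need the classical degeneration of Kummer covers to Artin--Schreier covers \cite{SOS}.

\begin{lem}\label{lem:Y}
Let $m$ be prime to $p$, with $h=(p-1)(m-1)/2\geq2$. The smooth projective curve $Y\colon y^p=1-w^m$, of genus $h$, has potentially good reduction. All fixed points of the action of $\mu_p$ on $y$ have the same specialization in the smooth model.
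\end{lem}

\begin{proof}
Put $\lambda=\zeta_p-1$, $y=1+\lambda z$ and $w=\lambda^{p/m}u$. After division by $\lambda^p$, the equation has integral coefficients and reduces to $z^p-z=-u^m$. The smooth completion of this curve has genus $h$, so it is the stable reduction. On it $\zeta_p$ acts by $z\mapsto z+1$, and the unique point at infinity is the only fixed point.
\end{proof}

\subsection{Failure of rigidity over a closed disc}

The first example below lifts Abhyankar's trinomial \'etale covers of the affine line \cite{Abh}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Case 1: $p$ is odd and $p<2g+1$.} Choose $n\in\{2g+1,2g+2\}$ prime to $p$, and put $r=n-p\geq2$. Let $K=\bQ_p(\pi)$ with $\pi^n=p$. Over the disc $|t|\leq|\pi|^{-1}$, which is isomorphic to the unit disc, consider the hyperelliptic curves
\[
X_t\colon\ y^2=x^n-tx^r+1.
\]
A multiple root of the right side satisfies $nx^p=rt$ and $px^n=r$. This forces $|t|=|\pi|^{-p}$, which is outside our disc. So we have a family of curves of genus $g$. The fiber $X_0$ has good reduction, since $p\nmid2n$.

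For $t=\pi^{-1}$, the Newton polygon gives $r$ roots of absolute value $|t|^{-1/r}<1$ and $p$ roots of absolute value $|t|^{1/p}>1$. If $a,b$ are small roots and $c,d$ are large ones, then
\[
\left|\frac{(a-b)(c-d)}{(a-c)(b-d)}\right|<1.
\]
For $p$ odd, the branch locus of a hyperelliptic curve with good reduction is \'etale over the valuation ring, so all its cross-ratios are units. Hence this fiber does not have potentially good reduction.

\emph{Case 2: $p=2$.} Put $n=2g+1$ and $K=\bQ_2(\pi)$ with $\pi^n=2$. Over $|t|\leq|\pi|^{-1}$, consider
\[
X_t\colon\ y^2+y=x^n+tx^3.
\]
A critical point of $x^n+tx^3$ has $x=0$ or $|x|^{n-3}=|t|$. So the critical values have absolute value at most $|2|^{-1/(n-3)}<|4|^{-1}$. Thus $1+4(x^n+tx^3)$ is separable, and we have a family of curves of genus $g$. The fiber $X_0$ has good reduction. For $t=\pi^{-1}$, the substitution $x=t^{-1/3}z$ gives an equation that reduces to $y^2+y=z^3$. This curve has genus one, so $(*)$ rules out potentially good reduction.

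\emph{Case 3: $p=2g+1$.} By Lemma~\ref{lem:Y} with $m=2$, we can choose $K$ over which $y^2=x^p+1$ has good reduction. Over $|t|\leq1$, consider
\[
X_t\colon\ y^2=(1+\varpi t)x^p+1.
\]
Suppose that $X_1$ has good reduction over $K$. The scheme of isomorphisms between the smooth models of $X_1$ and $X_0$ is finite and unramified over $\cO_K$. So the isomorphism $x\mapsto(1+\varpi)^{1/p}x$ is defined over an unramified extension. This is impossible, because $(1+z)^p-1-\varpi$ is an Eisenstein polynomial.
\end{proof}

\subsection{Correspondences avoiding the diagonal}

From now on we enlarge $K$ whenever convenient. Put $m=5$ if $p=2$, $m=4$ if $p=3$, and $m=2$ if $p\geq5$. Let $f(w)=1-w^m$, and let $Y$ and $h$ be as in Lemma~\ref{lem:Y}. The branch set of $w\colon Y\to\bP^1$ is $\Theta=\mu_m\cup\{\infty\}$. Its points are residually distinct.

The curves in the next lemma were suggested by the classical Scorza correspondences, that is, the zero loci of Szeg\H{o} kernels. We verify their properties directly.

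\begin{lem}\label{lem:W}
There are a smooth projective curve $\cW$ over $\cO_K$ with geometrically connected fibers, and rational functions $w_1,w_2,\rho$ on $W=\cW_K$, with $w_1,w_2$ nonconstant, such that $f(w_1)=\rho^pf(w_2)$ and the following hold on $\overline K$-points.
\begin{enumerate}
\item[(W1)] The points of $\Sigma=w_1^{-1}(\Theta)$ have pairwise distinct specializations.
\item[(W2)] If $P\in\Sigma$, then $w_2(P)\in\Theta$ and $w_2(P)\neq w_1(P)$.
\item[(W3)] If $P\notin\Sigma$ and $w_1(P)=w_2(P)$, then $\rho(P)\neq1$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Case 1: $p=2h+1\geq5$.} Let $\cW=\bP^1$ with coordinate $\rho$, and put
\[
\Phi(\rho)=1+\rho+\dots+\rho^h,\qquad w_1=2\Phi(\rho)-1,\qquad w_2=1-2\Phi(\rho^{-1}).
\]
The identities $\Phi(\rho)=\rho^h\Phi(\rho^{-1})$ and $1-\Phi(\rho)=\rho^{h+1}(1-\Phi(\rho^{-1}))$ give $f(w_1)=\rho^pf(w_2)$. The set $\Sigma$ is the union of
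\[
\mu_{h+1}\smallsetminus\{1\},\qquad\mu_h\smallsetminus\{1\},\qquad\{0\},\qquad\{\infty\}.
\]
On these four sets, $(w_1,w_2)$ equals $(-1,1)$, $(1,-1)$, $(1,\infty)$ and $(\infty,-1)$ respectively. This gives (W2), and (W1) holds because $p\nmid h(h+1)$. At $\rho=1$ we have $(w_1,w_2)=(p,-p)$, which gives (W3).

\emph{Case 2: $p=2$.} Factor $f=F_1F_2$ over $\cO_K$, with $\deg F_1=3$ and $\deg F_2=2$. Then $\phi=F_1/F_2$ is a finite endomorphism of $\bP^1_{\cO_K}$ of degree three. It is \'etale above $0$ and $\infty$, and the preimage of these two points is $\Theta$. Its reduction $\overline\phi$ has derivative $w^4/\overline F_2^{\,2}$. So $\overline\phi$ is ramified only at $w=0$. The index there is two, since index three would give a derivative vanishing to order exactly two.

Let $\cW\subset\bP^1\times\bP^1$ be the divisor of bidegree $(2,2)$ residual to the diagonal in $\{\phi(w_1)=\phi(w_2)\}$. Its special fiber is smooth away from $(0,0)$, because $\overline\phi$ is \'etale at one of the two coordinates. At $(0,0)$, the linear term of its equation is a nonzero multiple of $w_1+w_2$. So $\cW$ is smooth, and its fibers are geometrically connected because they are ample.

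The scheme $\{\phi(w_1)=\phi(w_2)\}$ is \'etale over $\bP^1_{\cO_K}$ above $0$ and $\infty$. This gives (W1) and (W2). Put $\rho=-F_2(w_1)/F_2(w_2)$. Since $f=\phi F_2^2$, we have $f(w_1)=\rho^2f(w_2)$. At a point as in (W3), $\rho=-1$.

\emph{Case 3: $p=3$.} Let $i^2=-1$. On $\bP^1\times\bP^1$ with coordinates $(u_1,u_2)$, put $w_1=u_1$ and $w_2=-u_2$. Define
\begin{align*}
Q(\alpha,\beta)&=\alpha^3-(\beta+5)\alpha^2-(\beta^2+6\beta+1)\alpha+\beta^3+3\beta^2+15\beta-3,\\
G(u_1,u_2)&=Q(u_1+u_2,u_1u_2).
\end{align*}
The polynomial $G$ has bidegree $(3,3)$. Write $G(\infty,u)$ for its coefficient of $u_1^3$. Direct substitution gives
\begin{equation}\label{eq:diag}
G(u,u)=(u^2+1)^2(u-3)(u+1)
\end{equation}
and
\begin{equation}\label{eq:fibers}
\begin{aligned}
G(1,u)&=-8(u^2+1),& G(\pm i,u)&=2(1\mp i)(u\mp i)^2(u-1),\\
G(-1,u)&=-8(u+1),& G(\infty,u)&=(u-1)^2(u+1).
\end{aligned}
\end{equation}

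The projective cubic $\cE=\{Q=0\}$ is smooth over $\cO_K$. Indeed, modulo $3$ the partial derivatives of $Q$ are $(\beta-1)\alpha-\beta^2-1$ and $\alpha(\beta-\alpha)$. Their common zeros are $(0,\pm i)$ and $(-1,-1)$, and $Q$ is nonzero at these points. The cubic part of $Q$ is $(\alpha-\beta)^2(\alpha+\beta)$ and its quadratic part reduces to $\alpha^2$, so there is no singular point at infinity either.

The quotient map $\bP^1\times\bP^1\to\bP^2$ by the interchange of the factors is a double cover branched along the conic $\alpha^2=4\beta$. By \eqref{eq:diag}, this conic cuts out on $\cE$ the divisor $2P_i+2P_{-i}+P_3+P_{-1}$, where $P_u=(2u,u^2)$. These four sections are disjoint. So the normalization $\cW$ of $\{G=0\}$ is a double cover of $\cE$ branched along $P_3+P_{-1}$. It is smooth with geometrically connected fibers.

Property (W2) is read off from \eqref{eq:fibers}, where a drop in degree accounts for a root at $\infty$. Two points of $\Sigma$ with the same specialization have the same image in $\Theta\times\Theta$. The map $W\to\bP^1\times\bP^1$ is injective except above $P_{\pm i}$, and $\cW\to\cE$ is \'etale along these two sections. This proves (W1).

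Finally, put
\[
a=\frac{w_1^2+1}{w_2^2+1},\qquad b=\frac{w_1-1}{w_2-1},\qquad c=\frac{w_1+1}{w_2+1},
\]
so that $abc=f(w_1)/f(w_2)$. Expanding, one finds
\[
(1-u_2^4)^2\,(a^2b+b^2c+c^2a-3abc)=-(u_1+u_2)^2\,G(u_1,u_2).
\]
So $(a:b:c)$ maps $W$ to the cubic $a^2b+b^2c+c^2a=3abc$. This map is nonconstant, as $b/c$ has a zero at $(w_1,w_2)=(1,i)$. The normalization of the cubic is given by $\tau\mapsto(-\tau^2:-\tau(1+\tau)^2:1+\tau)$. Hence there is a rational function $\tau$ on $W$ with
\[
a/c=-\tau^2/(1+\tau),\qquad b/c=-\tau(1+\tau).
\]
Put $\rho=c\tau$. Then $\rho^3=abc$. At a point as in (W3) we have $a=b=c=1$. There $\rho=\tau$ satisfies $\tau^2+\tau+1=0$, so $\rho\neq1$.
\end{proof}

The next lemma is a covering trick of Kawamata type in degree $p$. It absorbs wild ramification along $\Sigma$ without losing good reduction.

\begin{lem}\label{lem:cover}
There are a smooth projective curve $\cC$ over $\cO_K$ with geometrically connected fibers, and a finite morphism $\cC\to\cW$ of degree $p$, whose generic fiber is totally ramified above $\Sigma$.
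\end{lem}

\begin{proof}
By (W1), $\Sigma$ extends to a disjoint union of sections. Let $M$ be a line bundle of large degree on $\cW$. By Bertini's theorem, we can choose $A\in H^0(\cW,M^{p-1})$ that vanishes on these sections and whose reduction has only simple zeros. Choose $B\in H^0(\cW,M)$ whose reduction is nonzero at those zeros. Define $\cC$ in the total space of $M$ by
\[
z^p+Az+AB=0.
\]
It is finite and flat of degree $p$ over $\cW$. On the geometric special fiber, the derivative in $z$ is $A$, so the cover is \'etale where $A\neq0$. At a zero of $A$ the equation is Eisenstein, so the curve is smooth and the cover is totally ramified. Hence the special fiber is smooth and geometrically connected. The equation is also Eisenstein at each point of $\Sigma$ on the generic fiber.
\end{proof}

\subsection{Failure of rigidity over a projective curve}

Let $\cY$ be the smooth model of $Y$, and put $C=\cC_K$.

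\begin{prop}\label{prop:pointed}
There is a family of curves $\mathsf Y\to C$ with disjoint sections $\sigma_1,\sigma_2$, all of whose geometric fibers are isomorphic to $Y$, and there are points $s_0,s_1\in C(K)$ with the following property. The two marked points have distinct specializations in $\cY$ over $s_0$, and equal specializations over $s_1$. Moreover, $C$ has genus at least two.
\end{prop}

\begin{proof}
The divisor of $f(w_1)$ on $W$ is supported on $\Sigma$, so its pullback to $C$ is divisible by $p$. Adjoining a $p$-th root $y_1$ of $f(w_1)$ and normalizing therefore gives an \'etale $\mu_p$-torsor $C'\to C$. The formulas
\[
a_1=(w_1,y_1),\qquad a_2=(w_2,y_1/\rho)
\]
define finite $\mu_p$-equivariant morphisms $C'\to Y$. In particular, $C$ has genus at least two. By (W2) and (W3), $a_1$ and $a_2$ agree at no point. So their graphs descend to disjoint sections of $\mathsf Y=(C'\times Y)/\mu_p\to C$. The pointed geometric fiber over $s$ is $(Y,a_1(s'),a_2(s'))$, for any $s'\in C'$ above $s$.

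Let $s_1$ lie above $\Sigma$. By (W2), both marked points over $s_1$ are fixed by $\mu_p$. So they have the same specialization, by Lemma~\ref{lem:Y}.

Let $Z\subset Y\times Y$ be the image of $(a_1,a_2)$. It is a curve disjoint from the diagonal $\Delta$. Suppose that the marked points had the same specialization in every fiber. Then the closure of $Z$ in $\cY\times\cY$ would have special fiber $d\Delta_k$ for some $d>0$. Intersection numbers are preserved by specialization, so $0=Z\cdot\Delta=d(2-2h)$. This is absurd, so $s_0$ exists.
\end{proof}

We now apply a form of the construction of Kodaira \cite{Kod} and Parshin \cite{Par}, arranged so that the base keeps its good reduction.

\begin{construction}\label{constr:KP}
Let $J\to C$ be the Jacobian of $\mathsf Y$, and let $\iota\colon\mathsf Y\to J$ be the Abel--Jacobi map based at $\sigma_1$. Let $\nu\colon\mathsf Y'\to\mathsf Y$ be the pullback of $[\ell]\colon J\to J$, and let $\iota'\colon\mathsf Y'\to J$ be the other projection. The cover $\nu$ is \'etale of degree $\ell^{2h}$, and $\mathsf Y'\to C$ has geometrically connected fibers.

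By autoduality, there is a section $\cP$ of $\Pic^0_{J/C}$ with $\iota^*\cP\cong\cO(\sigma_1-\sigma_2)\otimes N$, where $N$ is pulled back from $C$. Here we view $\cP$ as a rigidified line bundle on $J$, so that $[\ell]^*\cP\cong\cP^{\ell}$. Replace $\cC$ by a geometrically connected finite \'etale cover of degree $\ell$, obtained by lifting one from the special fiber, and lift $s_0$ and $s_1$ to it. The degree of $N$ is now divisible by $\ell$. So after enlarging $K$ we have $N\cong N_1^\ell$. The line bundle $\cL=\iota'^*\cP\otimes N_1^{-1}$ satisfies
\[
\cL^\ell\cong\cO(\nu^*\sigma_1-\nu^*\sigma_2).
\]
Let $\theta$ be a rational section of $\cL^\ell$ with divisor $\nu^*\sigma_1-\nu^*\sigma_2$. Let $X\to\mathsf Y'$ be the normal cyclic cover obtained by extracting an $\ell$-th root of $\theta$. It is totally ramified along $\nu^*\sigma_1$ and $\nu^*\sigma_2$, which are disjoint and \'etale over $C$, and it is \'etale elsewhere. So $X\to C$ is a family of curves. By Riemann--Hurwitz, its genus is $g=1+\ell^{2h}(h\ell-1)$.
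\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:proper}(2)]
Let $X\to C$ be as in Construction~\ref{constr:KP}, and let $s\in\{s_0,s_1\}$. We may identify the pointed fiber $\mathsf Y_s$ with $(Y,P_1,P_2)$, where $P_1,P_2\in\cY(\cO_K)$. The definitions of $\nu$, $\cP$ and $\cL$ also make sense for $(\cY,P_1,P_2)$ over $\cO_K$, since $\ell\neq p$. They give a finite \'etale cover $\nu\colon\cY'\to\cY$ and a line bundle $\cL$ on $\cY'$. Rescaling $\theta$ on the fiber does not change $X_s$ geometrically. So we may assume that its divisor on $\cY'$ is exactly $\nu^*P_1-\nu^*P_2$.

For $s=s_0$, the sections $P_1$ and $P_2$ are disjoint. The $\ell$-th root of $\theta$ then defines a tame cover of $\cY'$, branched along a divisor that is \'etale over $\cO_K$. This cover is smooth over $\cO_K$. So $X_{s_0}$ has good reduction once $K$ is large enough.

For $s=s_1$, the sections agree on the special fiber. So $\cP$, and hence $\cL$, is trivial there. The reduction of $\theta$ has neither zeros nor poles, so it is a nonzero constant. Geometrically, the Gauss point of $\cY'$ therefore splits completely in $X_{s_1}$. Each of its preimages has a residue curve of genus $1+\ell^{2h}(h-1)$, which lies strictly between $0$ and $g$. By $(*)$, $X_{s_1}$ does not have potentially good reduction. Varying $\ell$ gives infinitely many $g$.
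\end{proof}

\begin{rmk}\label{rmk:conflict}
The failure is already visible on Jacobians. Over $s_1$, there are $\ell^{2h}$ residue discs of $\cY'$ that contain branch points. The preimage of each in $X_{s_1}$ is connected, since it contains a totally ramified point. It is also $\mu_\ell$-stable, so its closure contains all $\ell$ preimages of the Gauss point. Two such discs produce a loop in the Berkovich space of $X_{s_1}$. Thus the Jacobian of $X_{s_1}$ has positive potential toric rank, and by \cite{CI} its $p$-adic Tate module is not potentially crystalline. So $R^1q_*\bZ_p$ is crystalline at $s_0$ and is not potentially crystalline at $s_1$. This is the incompatibility with \cite[Theorem 1.5]{DY} mentioned in the introduction. We have not attempted to locate the corresponding step in the proof given there.
\end{rmk}

\begin{thebibliography}{SGA7}

\bibitem[Abh]{Abh} S. Abhyankar, \emph{Coverings of algebraic curves}, Amer. J. Math. \textbf{79} (1957), 825--856.

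\bibitem[CT]{CT} A. Cadoret and A. Tamagawa, \emph{Rigidity properties of ramification and applications}, preprint.

\bibitem[CI]{CI} R. Coleman and A. Iovita, \emph{The Frobenius and monodromy operators for curves and abelian varieties}, Duke Math. J. \textbf{97} (1999), 171--215.

\bibitem[Con]{Con} B. Conrad, \emph{Relative ampleness in rigid geometry}, Ann. Inst. Fourier \textbf{56} (2006), 1049--1126.

\bibitem[dJO]{dJO} A. J. de Jong and F. Oort, \emph{On extending families of curves}, J. Algebraic Geom. \textbf{6} (1997), 545--562.

\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

\bibitem[DY]{DY} H. Diao and Z. Yao, \emph{Monodromy and rigidity of crystalline local systems}, arXiv:2509.19813.

\bibitem[Dua]{Duan} Z. Duan, \emph{Rigidity of good reduction in families of curves}, arXiv:2611.35923.

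\bibitem[Gat]{Gat} F. Gatine, \emph{Pointwise to global good reduction problems}, arXiv:2610.36291.

\bibitem[Kee]{Keel} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.

\bibitem[KS]{KS} M. Kerz and A. Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. \textbf{346} (2010), 641--668.

\bibitem[Kod]{Kod} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. \textbf{19} (1967), 207--215.

\bibitem[Moc]{Moc} S. Mochizuki, \emph{Extending families of curves over log regular schemes}, J. Reine Angew. Math. \textbf{511} (1999), 43--71.

\bibitem[Par]{Par} A. N. Parshin, \emph{Algebraic curves over function fields. I}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{32} (1968), 1191--1219.

\bibitem[SOS]{SOS} T. Sekiguchi, F. Oort and N. Suwa, \emph{On the deformation of Artin--Schreier to Kummer}, Ann. Sci. \'Ecole Norm. Sup. \textbf{22} (1989), 345--375.

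\bibitem[SGA1]{SGA1} A. Grothendieck et al., \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SGA7]{SGA7} A. Grothendieck et al., \emph{Groupes de monodromie en g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer, 1972.

\bibitem[Val]{Val} P. Valabrega, \emph{A few theorems on completion of excellent rings}, Nagoya Math. J. \textbf{61} (1976), 127--133.

\end{thebibliography}

\end{document}
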